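# Uniform deviation estimates for bulk and extreme eigenvalues of the Wishart ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb fluid method gives the probability $T$ that the $k$-th eigenvalue of a large Wishart matrix lies beyond a barrier, to order $N^2$ in the exponent. We prove that $\ln T=-\Theta+O(\ln(2+\Theta))$, where $\Theta$ is the Coulomb fluid action plus explicit corrections. The estimate holds for every Dyson index $\beta>0$, all dimensions $M\ge N$, every rank $k$ and every position of the barrier, with a constant that depends on $\beta$ alone. A single formula therefore covers typical, moderate and large deviations, in the bulk and at both edges. We also obtain a pointwise estimate of the density, a local central limit theorem with a rate, and both moderate tails of the $j$-th largest eigenvalue.

## 1. Introduction

In principal component analysis one must decide whether an eigenvalue of an empirical covariance matrix is unusually large or small, and the Wishart ensemble is the standard reference. For a given data set the dimensions, the rank and the threshold are just numbers, which need not belong to any one asymptotic regime. This calls for estimates that are uniform in all of them.

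Camacho Melo and Pérez Castillo [1], building on [2, 3], derived a rate function $\Psi(c,x)$ for the event that a fraction $c$ of the eigenvalues lies below $x$. Their saddle-point calculation retains the order $N^2$. It reaches the extreme eigenvalues by letting $c\to0$ or $c\to1$ after $N\to\infty$.

Rigorous work has treated the regimes separately.

- For macroscopic deviations there are large deviation principles [4], expansions to all orders for regular multi-cut measures [5], and Hankel determinant asymptotics at $\beta=2$ [6].
- Near the typical position there are central limit theorems for all $\beta$ [7] and moderate deviations at $\beta=2$ [8]. Precise results at the scale of the variance are known for the circular ensemble and for the Airy and sine processes [9].
- At the soft edge, the leading constants of moderate deviations were found for the largest eigenvalue in [10]. For the $j$-th largest, with $j\ge2$ fixed, Baslingker [11] obtains the right tail for $\beta=1$ and $\beta\ge2$, and a sharp left tail bound for $\beta=1$, $j=2$.
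- For the limiting point processes, Liu and Zhang [12] determine the probability of a fixed number of points in a large interval, including the constant. See also [13].

Our aim is one estimate that holds in all these regimes of the Wishart ensemble and in every crossover between them. It includes mesoscopic deviations, where the gap in the spectrum closes, as well as slowly growing ranks and arbitrary aspect ratios. We know of no earlier estimate of this kind. In their own regimes, the expansions in [5, 6, 9, 12, 13] resolve terms that our remainder does not.

The proof uses loop equations [14]. Deriving a local law from them with nonlinear test functions is an idea of Bourgade, Mody and Pain [7]. Loop equations also control logarithmic derivatives of gap probabilities in [12], and log-concavity of individual eigenvalues is studied in [15].

Section 2 introduces the ensemble and the exponent $\Theta$. Section 3 states and proves the estimate. Section 4 evaluates it in three regimes, and Section 5 concludes. Two auxiliary estimates are proved in the appendices.

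## 2. Definitions

Fix $\beta>0$, integers $1\le k\le N$ and a real $M\ge N$. Put
$$a=M-N,\quad \epsilon=1-\tfrac2\beta,\quad n=k-\tfrac12,\quad k_\star=\min(k,N+1-k),\quad L=\ln(1+k_\star).$$
Constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $\beta$ unless stated otherwise.

The eigenvalues $0<\lambda_1<\dots<\lambda_N$ have joint density proportional to
$$\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_i\lambda_i^{\beta(a+1)/2-1}e^{-\beta\lambda_i/2}.\tag{1}$$
Let $f$ be the density of $\lambda_k$, let $F(x)=xf(x)$, and let $\mathbb E_x$ denote expectation given $\lambda_k=x$. The shifted index number is $\mathcal N_x=\#\{i:\lambda_i\le x\}$.

Among measures of mass $N$ on $[0,\infty)$, the action
$$\mathcal A[\mu]=\int(\lambda-a\ln\lambda)\,d\mu-\iint\ln|\lambda-\lambda'|\,d\mu\,d\mu$$
is minimised by the Marčenko–Pastur law $\mu_{\rm MP}$. Its density is $\sqrt{(b_+-\lambda)(\lambda-b_-)}/(2\pi\lambda)$, where $b_\pm=(\sqrt M\pm\sqrt N)^2$. Define $x_\star$ by $\mu_{\rm MP}[0,x_\star]=n$, and put $q_\star=\frac12\sqrt{(b_+-x_\star)(x_\star-b_-)}$. The tail probability is
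$$T(x)=\begin{cases}\mathbb P(\lambda_k\le x)=\mathbb P(\mathcal N_x\ge k),&x\le x_\star,\\ \mathbb P(\lambda_k>x)=\mathbb P(\mathcal N_x<k),&x>x_\star.\end{cases}$$

Let $\mu$ minimise $\mathcal A$ subject to $\mu[0,x]=n$. By standard potential theory [5, 16], it exists, is unique, has compact support and has no atoms. In terms of the rate function of [1], set
$$\Phi(x)=\tfrac12\big(\mathcal A[\mu]-\mathcal A[\mu_{\rm MP}]\big)=N^2\Psi(n/N,x/N).$$

As found in [1], and checked in Section 3.1, $\mu$ is described by a monic cubic $P_3$ with roots $0\le e_1<e_2<e_3$, where $e_1<x<e_3$. Write
$$h(z)=\frac12\sqrt{\frac{P_3(z)}{z-x}},\qquad y(z)=\frac{h(z)}z,\qquad R(z)=2(z-x)h(z),\tag{2}$$
with $h\sim z/2$ at infinity. Then $\mu$ has density $|y|/\pi$ on $[e_1,e_3]$, except on the *gap* between $x$ and $e_2$. We call the band touching $x$ *pressed* and the other band *free*. Define
$$s=\int_{\rm gap}y\,d\lambda,\quad K=\int_{\rm pressed}\frac{d\lambda}{\pi|R|},\quad \vartheta=\int_{\rm pressed}\frac{|\lambda-x|\,d\lambda}{\pi|R|},\quad \Lambda(x)=\Big|\int_{x_\star}^x\vartheta\,ds\Big|.\tag{3}$$
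The first three are complete elliptic integrals. We shall see that $s$ increases with $x$, that $s(x_\star)=0$, and that $0<\vartheta<1$. The exponent is
$$\Theta(x)=\beta\Phi+\frac\beta2|s|+\Big(1-\frac\beta2\Big)\Lambda+\frac\beta8\ln_+\frac{e_2}{2x},\tag{4}$$
where $\ln_+=\max(\ln,0)$.

## 3. Methods: the Coulomb fluid and its fluctuations

**Theorem.** *For every $\beta>0$ there is a constant $C$ such that, for all $M\ge N\ge k\ge1$ and all $x>0$,*
$$\big|\ln T(x)+\Theta(x)\big|\le C\ln\big(2+\Theta(x)\big),\tag{5}$$
$$\Big|\ln\frac{\sqrt L\,F(x)}{q_\star}+\Theta(x)\Big|\le C\ln\big(2+|s(x)|\big).\tag{6}$$
*Moreover, for every $A>0$ and $k_\star\ge k_0(A,\beta)$, the variable $q_\star\sqrt{\beta/L}\,\ln(\lambda_k/x_\star)$ has density*
$$\frac1{\sqrt{2\pi}}\exp\Big[-\frac{t^2}2+O_A\Big(\frac{1+|t|}{\sqrt L}\Big)\Big],\qquad |t|\le A\sqrt L.\tag{7}$$
*Its total variation distance from the standard Gaussian is at most $C/\sqrt L$.*

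The order of the error in (5) is attained: in the Gaussian range the tail has a prefactor of order $\Theta^{-1/2}$.

The proof compares the logarithmic derivative of $F$ with the force that the fluid exerts on the barrier. The loop equation expresses their difference through the number of eigenvalues to the left of the gap, which the conditioning $\lambda_k=x$ essentially fixes.

### 3.1. The saddle-point equations

In this subsection $n$ may be any number in $(0,N)$. By the *transform* of a measure $\nu$ we mean $\hat\nu(z)=\int d\nu(\lambda)/(\lambda-z)$. Throughout, $\eta=\operatorname{Im}z>0$.

Set $h=(z-a)/2+z\hat\mu$. The real and imaginary parts of the vector field $\lambda(\lambda-x)/(\lambda-z)$ preserve the constraint. Stationarity of $\mathcal A$ along them gives
$$h^2=Q+\frac{wz}{z-x},\qquad Q=\frac{(z-b_-)(z-b_+)}4,\qquad w=NM-\int\lambda\,d\mu.\tag{8}$$
This is (2) with $P_3=4(z-x)Q+4wz$. The measure lives where $h^2<0$. Since both sides of $x$ carry mass, $P_3$ is positive somewhere in $(0,x)$ and negative somewhere in $(x,\infty)$. This proves the description in Section 2. We also read off
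$$e_1+e_2+e_3=x+2(M+N),\quad e_1e_2e_3=a^2x,\quad 4xw=(x-e_1)(e_2-x)(e_3-x).\tag{9}$$
In particular, the gap closes exactly when $w=0$, that is, when $x=x_\star$.

Two further transforms will be needed.

- The function $1/R$ is the transform of the density $\pm1/(\pi|R|)$, with the plus sign on the left band. Its total mass is zero, so the left band has mass $K$.
- The function $-1/(2h)$ is the transform of the probability measure $\varpi$ with density $|\lambda-x|/(\pi|R|)$ on the bands. Hence $0<\vartheta<1$. It follows that $(h'-\frac12)/h$ is the transform of $\varpi+\frac12\delta_x-\frac12\sum_j\delta_{e_j}$. This measure has total mass zero. Its mass to the left of the gap is $\vartheta$ if $x<e_2$, and $-\vartheta$ if $x>e_2$.

Such masses can be read from the transform. If $\nu$ is real, compactly supported, of total mass zero and has no atom at $t$, then
$$\nu(-\infty,t)=-\frac1\pi\int_0^\infty\operatorname{Re}\hat\nu(t+i\eta)\,d\eta.\tag{10}$$

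The arrangement of the roots persists under small changes of $(x,w)$, and (8) then still defines a measure of mass $N$. Its effective potential $\lambda-a\ln\lambda-2\int\ln|\lambda-\lambda'|\,d\mu$ has derivative $2\operatorname{Re}y$. On each side of the barrier this potential is minimal on the band, so the measure is the minimiser for its own value of $n$. Differentiating the mass of the free band gives, for $w\ne0$,
$$dn=\int_{\rm free}\Big(dw+\frac{w\,dx}{\lambda-x}\Big)\frac{d\lambda}{\pi|R|}.\tag{11}$$
Thus $\partial_wn=K>0$. Consequently $w(x,n)$ is continuous, and smooth where it is nonzero.

Dilating the minimiser gives the first identity below. The second holds because the effective potential is higher on the right band by $2s$. The third follows by equating mixed derivatives:
$$x\,\partial_x\Phi=-\frac w2,\qquad \partial_n\Phi=-s,\qquad x\,\partial_xs=\frac1{2K}.\tag{12}$$
So $s$, $x-e_2$ and $-w$ all have the sign of $x-x_\star$.

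### 3.2. Motion of the roots of $P_3$

Return to $n=k-\frac12$. A dot denotes $d/dx$, and $g=|x-e_2|$. By (11), $\dot w=-w/(t-x)$ for some $t$ in the free band. Differentiating $h^2(e_j)=0$ then gives
$$\dot e_j=-\frac{4w\,e_j\,(t-e_j)}{P_3'(e_j)(e_j-x)(t-x)}.$$
Either $w>0$ and $e_1<x<e_2\le t\le e_3$, or $w<0$ and $e_1\le t\le e_2<x<e_3$. In both cases all three derivatives are nonnegative, and by (9) their sum is one. Therefore
$$0\le\dot e_j\le1,\quad |\dot w|\le\frac{|w|}g,\quad |\partial_x\ln h|,\ |\partial_x\ln R|\le\frac1\eta,\quad \Big|\frac{h'}h\Big|\le\frac2\eta.\tag{13}$$

It follows that there is a unique $x_1<x_\star$ at which $g=x$, and that $x/e_2\le\frac12$ exactly when $x\le x_1$. In that range $\sqrt{(e_2-\lambda)(e_3-\lambda)/(e_2e_3)}$ lies between $1-x/e_2$ and $1$ on the left band. Using (9) and
$$\frac1\pi\int_{e_1}^x\sqrt{\frac{\lambda-e_1}{x-\lambda}}\,\frac{d\lambda}\lambda=1-\sqrt{e_1/x},$$
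we get $(1-x/e_2)(\sqrt{e_2e_3}-a)\le2n\le\sqrt{e_2e_3}-a$. Also $e_3\asymp M$ by (9). Hence, for $x\le x_1$,
$$e_2\asymp\frac{(n+a)^2}M,\quad w=n(n+a)+O(Mx),\quad \frac1{2K}=n+\frac a2+O(Mx),\quad \frac\vartheta K\le x.\tag{14}$$

### 3.3. Scales of the deformed Marčenko–Pastur law

Let $\xi=(x+e_2)/2$ be the centre of the gap, and put
$$d=\min(\xi-e_1,e_3-\xi),\quad q=|h(\xi)|=\tfrac12\sqrt{(\xi-e_1)(e_3-\xi)},\quad \ell=\frac\xi q,\quad \sigma=\frac g\ell,\quad m=\frac d\ell.$$
The length $\ell$ plays the role of the level spacing. In this unit, $\sigma$ is the width of the gap and $m$ is the distance to the nearer edge. Note that $g/2\le d\le\xi$ and $q(x_\star)=q_\star$.

One band lies within distance $d$ of $\xi$, so its mass is at most $2d\operatorname{Im}y(\xi+id)\le2\sqrt2\,m$. At $x=x_\star$ the density is of order $1/\ell$ within distance $d/2$ of $\xi$. Thus
$$q\ge m\ge c(1+\sigma),\qquad m(x_\star)\asymp k_\star.\tag{15}$$
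From (9), (13) and $(x-e_1)/x\le2(\xi-e_1)/\xi$, we get
$$|w|\le Cq\sigma,\qquad |w|\asymp q\sigma\ \text{ if }\sigma\le m,\qquad |x\dot w|\le4q^2.\tag{16}$$

On the line $z=\xi+i\eta$,
$$-R=\sqrt{\eta^2+g^2/4}\,\sqrt{(\xi-e_1+i\eta)(e_3-\xi-i\eta)},$$
and this has argument in $(-\pi/4,\pi/4)$. Applying (10) to $1/R$ gives
$$K\asymp q^{-1}\ln(2+m/\sigma),\qquad 2\pi qK=\ln(m/\sigma)+O(1).\tag{17}$$

Next we compare $s$ with $\sigma$. Integrating over the middle half of the gap gives $|s|\ge c\sigma$. On the whole gap, $|y|\le(2q/\lambda)|\lambda-e_2|^{1/2}|\lambda-x|^{-1/2}$. For $x_1\le x\le x_\star$ we have $\lambda\asymp\xi$ there. For $x>x_\star$, $y$ is positive and increasing on the gap, so it suffices to integrate over $\lambda\ge\xi$. For $x\le x_1$ we have $g\asymp d\asymp\xi\asymp e_2$ and $q^2\asymp e_2e_3$. Altogether,
$$\sigma\asymp|s|\quad(x\ge x_1),\qquad\quad q\asymp m\asymp\sigma\asymp n+a\le C|s|\quad(x\le x_1).\tag{18}$$
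As $x\to\infty$ at fixed $M,N$, (9) gives $q\sim x/4$ and $\sigma\sim x/2$. Together with (12) and (14), this shows that $|s|\to\infty$ at both ends of $(0,\infty)$.

By (13), the logarithmic derivatives of $q$ and $m$ in $x$ are $O(1/d)$. By (12), (15) and (17),
$$\frac1{d}\cdot\frac1{\dot s}\le\frac Cm\ln\Big(2+\frac m\sigma\Big)\le\frac C{1+\sigma}\ln\Big(2+\frac1\sigma\Big).$$
Integrate in $s$ over $x\ge x_1$, and use (18) for $x\le x_1$. This yields
$$q=q_\star(2+|s|)^{O(1)},\qquad m=k_\star(2+|s|)^{O(1)}.\tag{19}$$

Finally, in the strip $|\operatorname{Re}z-\xi|\le g/3$,
$$|h|\asymp\sqrt{(\xi-e_1+\eta)(e_3-\xi+\eta)},\qquad |h|\le C(1+g/\eta)\operatorname{Im}h.\tag{20}$$
For the second bound, let $\theta=\arg(z-e_2)$ and add the arguments of the factors in (2). One finds $\theta/2\le\arg h\le3\pi/4$ if $x\ge e_2$, and $\pi/4\le\arg h\le(\pi+\theta)/2$ if $x\le e_2$.

### 3.4. The loop equation and a local law

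Scaling all eigenvalues by $x$ shows that $F(x)x^{-\beta NM/2}$ is the Laplace transform of a positive measure. Thus $F$ is smooth and positive. Define
$$\bar w(x)=\frac2\beta\,x\,\partial_x\ln F,\qquad u(x)=\frac{\bar w-w}q.$$
In the variables $\ln\lambda_i$ the law (1) is log-concave, because $\ln\sinh$ is concave. Marginals of log-concave densities are log-concave, by Prékopa's theorem [17]. Hence $\bar w$ is nonincreasing.

Introduce the random functions
$$H(z)=\frac{z-a}2+\sum_i\frac z{\lambda_i-z},\quad Y=\frac Hz,\quad D=H-h,\quad X=\eta\,|Y-y|,$$
where $h$ and $y$ are evaluated at $x=\lambda_k$. Integration by parts along $\mathcal V=\sum_i\lambda_i(\lambda_i-z)^{-1}\partial_i$ gives, for bounded Lipschitz $G$,
$$\mathbb E\big[\big(H^2-Q-\epsilon z(H'-\tfrac12)\big)G\big]=\frac{2z}\beta\,\mathbb E[\mathcal VG].\tag{21}$$
There are no boundary terms, since (1) vanishes at collisions and $\mathcal V$ vanishes at the origin.

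**Windows.** Fix $x_0$. In the rest of this subsection, in Section 3.5 and in Appendix A, the scales $\xi,g,d,q,\ell,\sigma,m$ are frozen at $x_0$. Put
$$r=g+\ell,\qquad\kappa=\max(1,r/\eta),\qquad\tau=q\ln(x/x_0).$$
The *window* at $x_0$ is $|\tau|\le c_0$, with $c_0$ a small constant. By (13) and (15), $x$ and the roots move by $O(c_0\ell)$ across it. We attach to it a set $\mathcal D$ in one of two ways.

- *Wide gap:* $\sigma$ exceeds a large constant $\bar\sigma$, and $\mathcal D=\{t+i\eta:|t-\xi|\le g/4,\ \eta>0\}$.
- *Narrow gap:* $\sigma$ is below some fixed bound, on which constants may depend, and $\mathcal D=\{\xi+i\eta:\eta\ge r\}$.

In both cases (13), (15) and (20) give, for $x$ in the window and $z\in\mathcal D$,
$$cq\le|h|\le C\kappa\operatorname{Im}h,\qquad |z/h|\le C\ell\,(1+\eta/r)^{1/2}.\tag{22}$$

Let $0\le\chi(\tau)\le1$ be a smooth cutoff, supported in the window and equal to one on its middle half. Let $p=x^{-\beta\bar w(x_0)/2}F(x)$, and let $\langle\cdot\rangle$ be the normalised average with weight $\chi^2p\,d\tau$. The function $p$ is log-concave in $\tau$ and maximal at $\tau=0$. Its integral over the window is therefore at most $2\int\chi^2p\,d\tau$.

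**Local law.** We claim that, for $z\in\mathcal D$,
$$\langle\mathbb E_xX(z)^2\rangle\le C\kappa^2\big(1+u(x_0)^2\big).\tag{23}$$
In (21) take $G=\psi(\lambda_k)G_0$, where $G_0=\overline D/(H+h)$ and $\psi=x^{-\beta\bar w(x_0)/2}\chi^2$. By (8),
$$\mathbb E[\psi|D|^2]=\mathbb E\Big[\psi\,\epsilon z(H'-\tfrac12)G_0+\frac{2z}\beta\psi\,\mathcal VG_0-\frac z{z-x}\Big(w\psi+\frac2\beta x\dot\psi\Big)G_0\Big].$$
Both $H$ and $h$ have positive imaginary part, so $|H+h|\ge\operatorname{Im}H+\operatorname{Im}h$. We bound the three terms in turn.

First, $|H'-\frac12|\le\operatorname{Im}H/\eta$. So the first term is at most $C\psi|z||D|/\eta$.

Second, $|\mathcal VH|$ and $|\mathcal V\overline H|$ are at most $|z|\operatorname{Im}H/\eta^2$. By (13) and $x/|x-z|\le|z|/\eta$, both $|\mathcal Vh|$ and $|\mathcal V\overline h|$ are at most $|z||h|/\eta^2$. Since $|G_0|\le C\kappa$, it follows that $|\mathcal VG_0|\le C\kappa^2|z|/\eta^2$.

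Third, $|G_0|\le C\kappa|D|/q$, and
$$w\psi+\tfrac2\beta x\dot\psi=x^{-\beta\bar w(x_0)/2}\big[(w-\bar w(x_0))\chi^2+\tfrac4\beta q\chi\chi'\big].$$
Here $|w-\bar w(x_0)|\le q(|u(x_0)|+C)$ by (16).

Multiplying by $\eta^2/|z|^2$ and using Cauchy–Schwarz, we obtain
$$\langle\mathbb E_xX^2\rangle\le C\kappa^2+C\kappa\,(1+|u(x_0)|)\,\langle\mathbb E_xX^2\rangle^{1/2},$$
which proves (23).

Below, $\mathcal E(x)$ denotes any function of the form $1+\int_{\mathcal D}\kappa^{-2}\,\mathbb E_xX(z)^2\,d\rho(z)$, where $\rho$ is a positive measure of mass $O(1)$ that does not depend on $x$ within the window. By (23), $\langle\mathcal E\rangle\le C(1+u(x_0)^2)$.

### 3.5. Counting the eigenvalues to the left of the gap

Taking $G$ in (21) to be an arbitrary test function of $\lambda_k$ gives
$$\mathbb E_x\big[H^2-Q-\epsilon z(H'-\tfrac12)\big]=\frac{\bar wz}{z-x}+\frac2\beta\frac{zx}{(z-x)^2}.$$
Subtract (8) and divide by $2zh$:
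$$\frac{\bar w-w}R=\mathbb E_x[Y-y]-\frac\epsilon2\,\frac{h'-\frac12}h+\mathbb E_x\Big[\frac{D^2}{2zh}-\frac{\epsilon D'}{2h}-\frac x{\beta(z-x)^2h}\Big].\tag{24}$$
We apply to this identity a regularised version $\mathcal J$ of the counting integral (10).

**Wide gap.** Let $\varphi$ be a smooth probability density supported in $|t-\xi|\le g/20$, with $\varphi^{(j)}=O(g^{-1-j})$. Let $\zeta(\eta)$ equal $\eta^4/24$ for $\eta\le g$, cut off smoothly so that it vanishes for $\eta\ge2g$. Define
$$\mathcal J[\phi]=-\frac1\pi\iint\omega\operatorname{Re}\phi(t+i\eta)\,dt\,d\eta,\qquad \omega=(1-\zeta^{(4)})\varphi+\zeta\varphi^{(4)}.$$
Then $|\omega|+\eta|\partial_\eta\omega|\le Cg^{-1}\kappa^{-4}$.

For holomorphic functions $\partial_\eta^4=\partial_t^4$. Integration by parts and (10) therefore give $\mathcal J[\hat\nu]=\int\varphi(t)\,\nu(-\infty,t)\,dt$. No boundary terms arise, because smooth averages of $\hat\nu$ in $t$ stay bounded as $\eta\to0$. By Section 3.1,
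$$\mathcal J[1/R]=K,\qquad\mathcal J[(h'-\tfrac12)/h]=-\vartheta\operatorname{sgn}s.$$

Appendix A shows that the expected number of eigenvalues strictly between $x$ and any point of $\operatorname{supp}\varphi$ is $O(\mathcal E/\sigma)$. Without such eigenvalues, the count to the left of $t$ is $k$ for $s<0$ and $k-1$ for $s>0$. Hence
$$\mathbb E_x\mathcal J[Y-y]=-\tfrac12\operatorname{sgn}s+O(\mathcal E/\sigma).$$

In the last bracket of (24), integrate the $D'$ term by parts in $\eta$, using (13). Each of the three integrands is then at most $Cg^{-1}\kappa^{-4}(1+X^2)|z|/(\eta^2|h|)$. By (22),
$$\int\kappa^{-2}\frac{|z|}{\eta^2|h|}\,d\eta\le\frac{C\ell}r=\frac C{1+\sigma}.$$
Collecting the terms gives
$$K(\bar w-w)=-\tfrac12(1-\epsilon\vartheta)\operatorname{sgn}s+O(\mathcal E/\sigma).\tag{25}$$

**Narrow gap.** Now take $\mathcal J[\phi]=-\pi^{-1}\int_r^\infty\operatorname{Re}\phi(\xi+i\eta)\,d\eta$, and put $z_0=\xi+ir$. The formula for $R$ preceding (17), together with (13), gives $\mathcal J[1/R]\ge cq^{-1}\ln(2+m)$.

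For $\nu$ of total mass zero, $\mathcal J[\hat\nu]$ is the integral against $\nu$ of
$$\frac12-\frac1\pi\arctan\frac{\lambda-\xi}r=\mathbf 1_{\lambda\le x}+\frac r\pi\operatorname{Re}\frac1{\lambda-z_0}+O\Big(r\operatorname{Im}\frac1{\lambda-z_0}\Big).$$
Since $r|y(z_0)|\le C$, we get $|\mathcal J[Y-y]|\le C(1+X(z_0))$. Also $\mathcal J[(h'-\frac12)/h]=O(1)$. The last bracket of (24) is bounded as before, with an extra boundary term $O(X(z_0))$. Therefore
$$|\bar w-w|\le\frac{Cq\,\mathcal E}{\ln(2+m)}.\tag{26}$$

### 3.6. Closing the estimates

The local law still involves $u$. We now prove that $|u|\le C$ everywhere.

We have $\partial_\tau\ln p=\beta(\bar w-\bar w(x_0))/(2q)$, and integration by parts gives $\langle\partial_\tau\ln p\rangle=O(1)$. With (16), this gives $\langle\bar w-w\rangle=q(u(x_0)+O(1))$. Divide (25) by $K\ge c/q$, average, and use (23). At every point where $\sigma\ge\bar\sigma$ we obtain
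$$|u|\le C_1\big(1+u^2/\sigma\big).\tag{27}$$

As $x\to\infty$ at fixed $M,N$, we have $w=O_{M,N}(x)$ by (8) and (9). The same holds for $\bar w$, because the logarithmic derivative of a Laplace transform is negative and increasing. So $u$ stays bounded while $\sigma\to\infty$, and (27) gives $\limsup|u|\le C_1$.

As $x\to0$, Appendix B gives $\bar w\to k(k+a)$, and (14) gives $w\to n(n+a)$. By (18), $\limsup|u|\le C_2$ for an absolute constant $C_2$.

Fix $B>\max(2C_1,C_2)$. By (27), $|u|=B$ is impossible where $\sigma>\max(\bar\sigma,B^2)$. By (18) there is a constant $S$ such that this condition on $\sigma$ holds on $\{s\ge S\}$, and also on $\{s\le-S\}$ provided $n+a\ge S$. Call these one or two intervals *outer*. By continuity, $|u|<B$ on them.

On the remaining interval, (16), (18) and (19) give $q\asymp q_\star$ and $|w|\le Cq_\star$. At both of its ends, one of which may be $0$, we now know that $|\bar w|\le Cq_\star$. Monotonicity of $\bar w$ extends this bound to the interior. Thus $|u|\le C$ for all $x$.

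It follows that $p$ varies by a bounded factor on each window. So (23) gives
$$\int_{|\tau|\le c_0/2}\mathcal E\,d\tau\le C.\tag{28}$$

### 3.7. Evaluating the density and the tails

Put $v=q_\star\ln(x/x_\star)$. By (12), $dv=2q_\star K\,ds$ and
$$d(\ln F+\beta\Phi)=\tfrac\beta2(\bar w-w)\,dx/x=\beta K(\bar w-w)\,ds.$$

Suppose first that $|s|$ is below a fixed bound. Cover the interval between $x_\star$ and $x$ by $O(1+|v|)$ half-windows. Then (19), (26) and (28) give
$$\ln\frac{F(x)}{F(x_\star)}=-\beta\Phi+O\Big(\frac{1+|v|}L\Big).\tag{29}$$
The error is $O(1)$, since $|v|\le CL$ by (17) and (19).

On the outer intervals we integrate (25). Its main term produces $-\frac\beta2|s|-(1-\frac\beta2)\Lambda$, up to a bounded constant. In the error term, the weight $\sigma^{-1}ds/d\tau\asymp(qK\sigma)^{-1}$ is bounded and varies by a bounded factor on each window. By (28), the error is at most $C+C\int|ds|/\sigma$. For $x\ge x_1$ this is $O(\ln(2+|s|))$, by (18).

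Let $x_2=c/M$, with $c\le1$ so small that $x_2\le x_1$. On $[x_2,x_1]$, both $\int|ds|/\sigma$ and the last term of (4) are $O(\ln(2+n+a))$, by (14). By (18) they are $O(\ln(2+|s|))$. If $n+a<S$, then $s$ is bounded on $[x_2,x_\star]$ and (29) suffices there. On $(0,x_2]$, Appendix B shows that $\ln F+\Theta$ varies by $O(1)$. Hence, for all $x>0$,
$$F(x)=F(x_\star)\,e^{-\Theta}\,(2+|s|)^{O(1)}.\tag{30}$$

**Normalisation.** By (4) and (12)–(14), $d\Theta/d|s|\asymp1+K|w|$. Estimates (16)–(19) then give
$$\begin{aligned}|s|\le1:&\quad q_\star K\asymp L+\ln\tfrac1{|s|},&&\tfrac{d\Theta}{d|s|}\asymp1+L|s|,&&\Theta\asymp|s|+Ls^2;\\ |s|\ge1:&\quad q_\star K=L(2+|s|)^{O(1)},&&c\le\tfrac{d\Theta}{d|s|}\le CLs^2,&&\Theta\ge c(L+|s|).\end{aligned}\tag{31}$$
Inserting (30) and (31) into $1=\int2KF\,ds$ yields $F(x_\star)\asymp q_\star/\sqrt L$. This proves (6).

**Tails.** On either side of $x_\star$, use $\Theta$ as the variable of integration:
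$$T(x)=\int_{\Theta(x)}^\infty\Gamma\,e^{-\Theta}\,d\Theta,\qquad \Gamma=(2+|s|)^{O(1)}\frac{q_\star K}{\sqrt L\;d\Theta/d|s|}.$$
Let $\Theta\ge1$. If $|s|\le1$, then (31) gives $|s|\ge c/\sqrt L$ and $\Gamma\asymp\Theta^{-1/2}$. If $|s|\ge1$, it gives $\Gamma=(2+\Theta)^{O(1)}$. This proves (5) for $\Theta\ge1$. For $\Theta\le1$, monotonicity gives $c\le T\le1$.

**Gaussian range.** When $g/d$ is small, (3) and (9) give
$$|s|=\tfrac\pi2\sigma\,\big(1+O(g/d)\big),\qquad |w|=q\sigma\,\big(1+O(g/d)\big).\tag{32}$$
Let $|v|\le AL/\sqrt\beta$, with $k_\star$ large. By (13) and (15), both $g/d$ and $q/q_\star-1$ are $O_A(L/k_\star)$. By (17), $|s|\le C|v|/L$ and $2\pi q_\star K=L+O_A(1+|\ln|s||)$.

Integrating $dv=2q_\star K\,ds$ and $d\Phi=K|w|\,d|s|$ shows that $v^2/(2L)$ and $\Phi$ both equal $s^2L/(2\pi^2)+O_A(|s|)$. Thus (29) gives (7) up to a constant factor. By (5) and (31), the range $|t|>\sqrt L$ has probability $O(e^{-cL})$, so this factor is $1+O(L^{-1/2})$. Integrating (7) gives the total variation bound, which is trivial for bounded $k_\star$. The theorem is proved. ∎

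## 4. Three explicit regimes

**Macroscopic deviations.** Fix $M/N$, $k/N\in(0,1)$ and $x/N$, with $\mu_{\rm MP}[0,x]<k$. By (12), homogeneity and Taylor's formula, $\Phi+|s|/2=N^2\Psi(k/N,x/N)+O(1)$. Therefore
$$\ln\mathbb P(\mathcal N_x\ge k)=-\beta N^2\,\Psi(k/N,x/N)+\big(\tfrac\beta2-1\big)\Lambda+O(\ln N),$$
with constants depending on the fixed ratios. The first term is the result of [1], and the second is of order $N$.

**Mesoscopic deviations.** Suppose that $\sqrt L\ll|v|\ll k_\star$. Then $|x-x_\star|=o(d)$, and $|v|/\pi$ is asymptotic to the Marčenko–Pastur mass between $x_\star$ and $x$. By (17) and (32), $v\sim(s/\pi)\ln(k_\star/|s|)$ and $\Phi\sim(s^2/2\pi^2)\ln(k_\star/|s|)$. Hence
$$\ln T\sim-\frac{\beta v^2}{2\ln(k_\star/|v|)}.$$
This is the quadratic law with a logarithmic correction predicted by Coulomb fluid calculations [2]. It holds over the whole mesoscopic range, for any aspect ratio and any $k_\star\to\infty$.

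**The soft edge.** Put $j=N+1-k$ and $\varsigma=b_+^{2/3}(MN)^{-1/6}$.

**Corollary.** *Let $\beta>0$ and $M\ge N$. If $1\ll t\ll N^{2/3}$ and $j=o(t^{3/2})$, then*
$$\ln\mathbb P(\lambda_k>b_++\varsigma t)\sim-\frac{2\beta j}3t^{3/2},\qquad \ln\mathbb P(\lambda_k\le b_+-\varsigma t)\sim-\frac\beta{24}t^3.$$

For the Laguerre ensemble with $M\ge N$, this removes the restrictions in [11] on $\beta$, on $j$, on $M/N$ and on the range of the left tail.

*Proof.* Write $x=b_++\varsigma\theta$ with $\theta=\pm t$, and $e_i=b_++\varsigma\theta_i$ for $i=2,3$. We have $b_+-x_\star=o(\varsigma t)$ and $\varsigma t=o(\sqrt{MN})$. By (13), $\theta_i=O(t)$ and $b_+-e_1\sim4\sqrt{MN}$. The equation $P_3(e_1)=0$ gives
$$|e_1-b_-|\le\frac{(e_3-x)g}{b_+-e_1}=o(\varsigma t).$$
So (9) and (12) give $\theta_2+\theta_3=\theta+o(t)$ and $|d\Phi/d\theta|\sim\frac12(\theta_3-\theta)|\theta_2-\theta|$.

In the variable $\lambda=b_++\varsigma\zeta$, near the edge,
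$$|y|\,d\lambda\sim\big|(\zeta-\theta_2)(\zeta-\theta_3)/(\zeta-\theta)\big|^{1/2}d\zeta.$$
The right band has mass $j-\frac12=o(t^{3/2})$, so its length in this variable is $o(t)$.

For $\theta=t$ this forces $\theta_2=o(t)$ and $j-\frac12\sim\frac12\sqrt t\,(\theta_3-t)$. Hence $d\Phi/d\theta\sim(j-\frac12)\sqrt t$, $s\sim\frac23t^{3/2}$ and $\vartheta\le(e_3-x)K\to0$.

For $\theta=-t$ it forces $\theta_2,\theta_3\sim-t/2$. Hence $|d\Phi/d\theta|\sim t^2/8$ and $s=O(t^{3/2})$.

These relations hold uniformly when $t$ is replaced by any value in $[\delta t,t]$, for fixed $\delta>0$. By monotonicity of $w$ and $s$, the rest of the integral from $x_\star$ is negligible as $\delta\to0$. So $\Theta\sim\frac23\beta jt^{3/2}$ and $\Theta\sim\beta t^3/24$ respectively, and (5) applies. ∎

## 5. Conclusions

With the corrections in (4), the rate function of [1] governs every eigenvalue of every Wishart ensemble with $M\ge N$, at every distance from its typical position. The relative error in the exponent tends to zero whenever the probability does.

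We have not determined the coefficient of the logarithmic term. It varies between regimes, and a uniform expression for it would require the next order of the loop equation. The Jacobi ensemble, whose constrained fluid is also described by elliptic integrals, is a natural next case.

## Appendix A. A wide gap is almost empty

Work in a wide-gap window, and suppose first that $x<e_2$. Let $t_i=\xi+(i+1)g/20$ for $i=0,\dots,3$. Let $I$ and $I'$ index the eigenvalues in $(x,t_0]$ and $(t_0,t_3]$, and put $\nu=|I|$ and $\nu'=|I'|$. We prove that $\mathbb E_x\nu\le C\mathcal E/\sigma$.

Majorise the indicator of $(t_0,t_3]$ by a smooth bump supported in $|t-\xi|\le g/4$, where $\mu$ has no mass. The Cauchy–Pompeiu formula, applied to a third-order almost analytic extension of the bump, gives
$$\nu'\le Cg^{-2}\iint_{\mathcal D\cap\{\eta\le g\}}(\eta/g)^2X\,dt\,d\eta.$$
Let $z_1=t_2+i\delta g$, with $\delta$ a small absolute constant, and put $Z=1+\nu'+X(z_1)$. Then
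$$\mathbb E_xZ^2\le C\mathcal E,\qquad \nu\le Cg\operatorname{Im}Y(z_1)\le C(\sigma+Z).\tag{A.1}$$

Let $Y^*$ be $Y$ with the poles in $I'$ removed, and let $Y^\circ$ be $Y$ with those in $I\cup I'$ removed. The poles of $Y^*$ are at distance at least $g/20$ from $t_2$, so
$$|Y^*(t_2)-\operatorname{Re}Y^*(z_1)|\le20\delta\operatorname{Im}Y^*(z_1).$$
Also $Y^*(z_1)=y(z_1)+O(Z/g)$, $y(z_1)=y(t_2)(1+O(\delta))$ and $-y(t_2)\asymp\sigma/g$. For small $\delta$ it follows that
$$-Y^*(t_2)\ge(c\sigma-CZ)/g.\tag{A.2}$$

Let $V(\lambda)\ge0$ equal $(t_2-\lambda)^{-2}$ for $\lambda\le t_0$ and vanish for $\lambda\ge t_1$, with $|V'|\le Cg^{-3}$. Integration by parts along $\sum_{i>k}V(\lambda_i)\partial_i$, at fixed $\lambda_k=x$, shows that
$$\Xi=\sum_iV'(\lambda_i)+\beta\sum_iV(\lambda_i)\Big(\frac\epsilon{2\lambda_i}-Y^\circ(\lambda_i)\Big)+\beta\sum_{i<j}\frac{V(\lambda_i)-V(\lambda_j)}{\lambda_i-\lambda_j}$$
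has mean zero. Here all indices run over $I\cup I'$.

We have $\sigma\le C(n+a)$, because $-y(\xi)\le(2n+a)/g$ at $x_0$. So $2k+a+\epsilon\ge0$ if $\bar\sigma$ is large. The function $\epsilon/(2\lambda)-Y^\circ(\lambda)$ is then decreasing on $(x,t_2]$, and is therefore at least
$$-Y^*(t_2)-\sum_{j\in I}\frac1{t_2-\lambda_j}-\frac Cg.$$
For $i,j\in I$, our choice of $V$ gives
$$\frac{V(\lambda_i)-V(\lambda_j)}{\lambda_i-\lambda_j}=\frac{V(\lambda_i)}{t_2-\lambda_j}+\frac{V(\lambda_j)}{t_2-\lambda_i}.$$
The terms quadratic in $\nu$ therefore cancel. With (A.2), what remains is
$$g^3\,\Xi\ge c\sigma\nu-C(\nu+\nu')Z.$$
Either $CZ\le c\sigma/2$, or else (A.1) gives $\nu\le C'Z$. In both cases $g^3\Xi\ge\frac c2\sigma\nu-C''Z^2$. Taking expectations proves the claim.

For $x>e_2$, reflect the construction about $\xi$ and move the particles $i<k$ to the left. In this case $y>0$ on the gap and $Y^\circ$ is increasing. The term $\epsilon/(2\lambda)$ is $O(1/g)$ on the support of the field, so no condition on $2k+a+\epsilon$ is needed. The other steps are identical.

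## Appendix B. A barrier close to the origin

Set $\lambda_i=x\theta_i$ for $i\le k$ in (1). This gives $F(x)=\mathrm{const}\cdot x^{\beta k(k+a)/2}\,W(x)$, with
$$W(x)=\mathbb E'\Big[e^{-\beta x\sum_i\theta_i/2}\prod_{j>k}\Big(\mathbf 1_{\lambda_j>x}\prod_{i\le k}(1-x\theta_i/\lambda_j)^\beta\Big)\Big].$$
The law $\mathbb E'$ does not depend on $x$. Under it $0<\theta_i\le1$, and the $\lambda_j$ follow (1) with $N-k$ particles and $a$ replaced by $a+2k$.

Clearly $W\le1$. For a lower bound, replace each $\theta_i$ by $1$, translate the $\lambda_j$ by $x$, and apply Jensen's inequality:
$$W\ge e^{-\beta Nx/2}\,\mathbb E'\prod_j\Big(1+\frac x{\lambda_j}\Big)^{\beta(a+1)/2-1}\ge\exp\Big[-\frac{\beta Nx}2-\int_0^x\phi(\delta)\frac{d\delta}\delta\Big].$$
Here $\phi=\mathbb E'A_1$ and $A_l=\sum_j(\delta/(\lambda_j+\delta))^l$.

For this ensemble, equation (21) with $G=1$ and $z=-\delta$ reads
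$$\mathbb E'\big[A_1^2+(a+2k+\delta)A_1+\epsilon(A_1-A_2)\big]=(N-k)\delta.$$
It gives $\phi^2\le N\delta+|\epsilon|\phi$, and so $\phi(1/N)\le C$. Since $A_1^2\ge A_2$ and $\delta\phi'=\mathbb E'(A_1-A_2)\ge0$, it also gives $\phi\le N\delta+\delta\phi'/b$ with $b=\min(\beta,1)/2$. Thus $(\delta^{-b}\phi)'\ge-bN\delta^{-b}$. Integrating up to $1/N$ yields $\phi(\delta)\le C(N\delta)^b$ for $\delta\le1/N$.

Consequently $W\asymp1$ on $(0,1/N]$. Since $\bar w$ is monotone, it follows that $\bar w(0+)=k(k+a)$.

Finally, for $x\le x_2$, (12)–(14) give
$$-x\dot\Theta=\frac\beta2\Big[w+\frac{1-\epsilon\vartheta}{2K}+\frac14\Big(1-\frac{x\dot e_2}{e_2}\Big)\Big]=\frac\beta2k(k+a)+O(Mx).$$
Hence $\ln F+\Theta$ varies by $O(1)$ on $(0,x_2]$.
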